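\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Graph Sensitivity of Cartesian Products via Odd Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sensitivity $f(G)$ of a graph $G$ is the least maximum degree of an induced subgraph on more than $\alpha(G)$ vertices. Hong, Wu, and Xia proved that $f(G)=\lceil\sqrt k\rceil$ when $G$ is a Cartesian product of $k$ connected bipartite graphs with matched bridges and any number of unbalanced bipartite graphs. We give a short proof that assumes no result about the hypercube. One side of a matched bridge has an odd number of vertices. Taking the complement of a product of such sets, twice, gives an odd set whose boundary has small degree, and switching the bipartition on this set proves the upper bound. Boolean functions, signed sums, and the lifting of cube colorings are not needed. The same construction also recovers their theorem on induced subgraphs with $\alpha(G)+t$ vertices in products of trees, for a wider range of $t$.
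\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple, and have at least one vertex. The symbols $\alpha(G)$, $\Delta(G)$, and $G[U]$ stand for the independence number, the maximum degree, and the subgraph induced by $U$. The Cartesian product is denoted by $\square$, the $n$-vertex path by $P_n$, and the hypercube $K_2^{\square k}$ by $Q_k$. The \emph{sensitivity} of a graph $G$ with an edge is
$$
 f(G)=\min\{\Delta(G[U]):U\subseteq V(G),\ |U|=\alpha(G)+1\}.
$$
Allowing $|U|>\alpha(G)+1$ does not change this minimum. Chung, F\"uredi, Graham, and Seymour~\cite{CFGS1988} showed that $f(Q_k)\le\lceil\sqrt k\rceil$, and Huang~\cite{Huang2019} settled the Sensitivity Conjecture by proving the reverse inequality.

Later work treats Cayley graphs~\cite{GaMK2022}, Hamming graphs~\cite{AFGK2026}, and other products~\cite{HoLL2021,Popo2026}. Zeng and Hou~\cite{ZeHo2024} found the sensitivity of the powers of an odd path and left even paths open. Hong, Wu, and Xia~\cite{HoWX2026} resolved that case through the following product theorem, their Theorem~3.3. In their terminology, a \emph{matched bridge} is a bridge lying in some perfect matching, and a bipartite graph is \emph{unbalanced} if the classes of some bipartition differ in size.

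\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\ell\ge0$. If each of $G_1,\ldots,G_k$ is a bipartite graph with a matched bridge and each of $H_1,\ldots,H_\ell$ is an unbalanced bipartite graph, then
$$
 f(G_1\square\cdots\square G_k\square H_1\square\cdots\square H_\ell)=\lceil\sqrt k\rceil.
$$
In particular, a product of $k$ trees with perfect matchings, such as $k$ paths of even order, has sensitivity $\lceil\sqrt k\rceil$.
\end{theorem}

The last sentence is Theorems~1.1 and~1.2 of~\cite{HoWX2026}. That paper also assumes the $G_i$ to be connected, which we shall not need.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The original proof of the upper bound passes through the cube. It computes the sensitivity and alternating sum of a Boolean function, converts the function into a coloring of $Q_k$, and lifts this coloring by means of two auxiliary maps on each $G_i$. It then sums the lifted coloring over fibers and examines three kinds of edges. We replace these steps by one operation on vertex sets, the complement of a product, used twice in the given graph. No class size is computed, since it is enough to know that the operation takes odd sets to odd sets. For the lower bound we run Huang's argument directly on the product, in the eigenspace form found in Karasev~\cite{Kara2019}. This half contains no new idea and is included so that the proof depends on no cited result.

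The coloring we reach is the one in~\cite{HoWX2026}, and its two-level block pattern goes back to~\cite{CFGS1988}. The simplification lies in how it is built and verified. The degree count in Lemma~\ref{lem:box} is a graph form of the standard rule for the sensitivity of a conjunction; compare~\cite[Section~2 and Lemma~5.4]{HoWX2026}. Parity is a familiar way to show that a Boolean function has full degree, and Garc\'ia-Marco and Knauer~\cite[Theorem~3.3]{GaMK2022} used an odd count to obtain unequal color classes in star graphs.

The classification of products of paths~\cite[Theorem~1.3]{HoWX2026} follows quickly, given the theorem of Zeng and Hou~\cite{ZeHo2024} that $f(P_3^{\square k})=2$ for all $k\ge1$.

\begin{corollary}\label{cor:paths}
Let $G$ be a Cartesian product of paths of order at least two, exactly $e$ of which have even order. If $e\ge1$, then $f(G)=\lceil\sqrt e\rceil$. If $e=0$, then $f(G)=2$ when every factor is $P_3$, and $f(G)=1$ otherwise.
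\end{corollary}

Finally, define $f_t(G)$ in the same way as $f(G)$, with $|U|=\alpha(G)+t$. Our construction applies to this parameter as well.

\begin{theorem}\label{thm:excess}
Let $G=T_1\square\cdots\square T_k$ be a product of $k\ge1$ trees with perfect matchings, and let $D=\lceil\sqrt k\rceil$. Then $f_t(G)=D$ in each of the following cases:
\begin{enumerate}
 \item[$(i)$] $1\le t\le 2^{\lfloor k/D\rfloor(D-\lceil\log_2D\rceil-1)}$;
 \item[$(ii)$] $t=2$, $k\ge2$, and some $T_i$ differs from $K_2$.
\end{enumerate}
\end{theorem}

Theorem~1.4 of~\cite{HoWX2026} is this statement without the factor $\lfloor k/D\rfloor\ge1$. The exponent thus grows from about $\sqrt k$ to $k-O(\sqrt k\log k)$.

Sections~\ref{sec:odd} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:paths} is deduced in Section~\ref{sec:paths} and Theorem~\ref{thm:excess} in Section~\ref{sec:excess}. Section~\ref{sec:remarks} comments on the hypotheses.

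\section{Odd sets and product colorings}\label{sec:odd}

Call $S\subseteq V(X)$ an \emph{$(a,b)$-set} of the graph $X$ if every vertex in $S$ has at most $a$ neighbors outside $S$, and every vertex outside $S$ has at most $b$ neighbors in $S$. Call $S$ \emph{odd} if $|S|$ is odd.

\begin{lemma}\label{lem:box}
Let $1\le m\le D$, and let $S_i$ be an $(a,b)$-set of $X_i$ for $i=1,\ldots,m$. Then the complement of $S_1\times\cdots\times S_m$ is a $(b,Da)$-set of $X_1\square\cdots\square X_m$. It is odd if every $S_i$ is odd and every $X_i$ has even order.
\end{lemma}

\begin{proof}
Write $B=S_1\times\cdots\times S_m$. A vertex $x\notin B$ has a coordinate $x_i\notin S_i$. A step from $x$ into $B$ must move this coordinate into $S_i$, which can be done in at most $b$ ways. A vertex of $B$ can leave $B$ in at most $a$ ways per coordinate. The last assertion holds because $|B|$ is then odd and the product has even order.
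\end{proof}

A \emph{coloring} makes each vertex red or blue. Its \emph{degree} is the largest number of monochromatic edges at a vertex, and its \emph{imbalance} is the absolute difference between the numbers of red and blue vertices. The factors $H_j$ are handled by the following special case of a product rule in~\cite[Section~5]{GaMK2022}.

\begin{lemma}\label{lem:copy}
If $X$ has a coloring of degree $d$ and imbalance $s$, and $H$ has a bipartition $(Y,Z)$ with $|Y|>|Z|$, then $X\square H$ has a coloring of degree $d$ and imbalance $s(|Y|-|Z|)$.
\end{lemma}

\begin{proof}
Use the given coloring on the copies of $X$ indexed by $Y$, and the opposite coloring on those indexed by $Z$. No edge between two copies is monochromatic, and the two kinds of copies contribute to the imbalance with opposite signs.
\end{proof}

\section{Products with matched bridges}\label{sec:main}

We begin with the lower bound, which needs only the matchings.

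\begin{lemma}\label{lem:lower}
Let $G=G_1\square\cdots\square G_k\square H_1\square\cdots\square H_\ell$ have $N$ vertices, where $k\ge1$, $\ell\ge0$, all factors are bipartite, and every $G_i$ has a perfect matching. Then $\alpha(G)=N/2$, and $\Delta(G[U])\ge\sqrt k$ whenever $|U|>N/2$.
\end{lemma}

\begin{proof}
Fix a perfect matching and a proper coloring $\rho_i:V(G_i)\to\{-1,1\}$ of each $G_i$. For $x\in V(G)$ and $i\le k$, let $x^i$ be the neighbor of $x$ obtained by replacing $x_i$ with its matching partner. The edges $xx^1$ form a perfect matching of the bipartite graph $G$, so $\alpha(G)=N/2$.

Define operators $A_1,\ldots,A_k$ on $\mathbb R^{V(G)}$ by
$$
 (A_i\varphi)(x)=\rho_1(x_1)\cdots\rho_{i-1}(x_{i-1})\,\varphi(x^i).
$$
Passing from $x$ to $x^i$ reverses the sign in the definition of $A_j$ exactly when $i<j$. Hence $A_i^2=I$ and $A_iA_j=-A_jA_i$ for $i\ne j$, so $A=A_1+\cdots+A_k$ satisfies $A^2=kI$. Thus $\mathbb R^{V(G)}$ is the sum of the eigenspaces of $A$ for $\pm\sqrt k$. One of them has dimension at least $N/2$, and so contains a nonzero $\varphi$ vanishing outside $U$. At a vertex $x\in U$ where $|\varphi|$ is largest,
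$$
 \sqrt k\,|\varphi(x)|=|(A\varphi)(x)|\le\sum_{i=1}^k|\varphi(x^i)|\le\Delta(G[U])\,|\varphi(x)|.
$$
Dividing by $|\varphi(x)|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\lceil\sqrt k\rceil$. By Lemma~\ref{lem:lower}, it suffices to find a coloring of degree at most $D$ and nonzero imbalance, and to take its larger class. By Lemma~\ref{lem:copy}, applied once for each $H_j$, it suffices to do this for $G=G_1\square\cdots\square G_k$.

Let $uv$ be a matched bridge of $G_i$. The component of $G_i-uv$ containing $u$ consists of $u$ and some matched pairs, and $uv$ is the only edge leaving it. So each $G_i$ has an odd $(1,1)$-set.

Since $k\le D^2$, we can divide the factors into at most $D$ nonempty groups of at most $D$ factors each. Lemma~\ref{lem:box} gives an odd $(1,D)$-set in the product of each group. Applied again, to these sets, it gives an odd $(D,D)$-set $S$ of $G$.

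Take a proper red--blue coloring of $G$. Its classes have equal size, because $G$ has a perfect matching. Now switch the color of every vertex in $S$. The monochromatic edges are exactly those with one end in $S$ and the other outside, so the new coloring has degree at most $D$. The number of red vertices has changed by an odd amount, so the imbalance is nonzero.

The statement about trees follows because all edges of a tree are bridges.
\end{proof}

\section{Products of paths}\label{sec:paths}

Only the case in which all paths have odd order requires a further argument. We use the path coloring of~\cite[Proposition~4.3]{HoWX2026}.

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Even paths have matched bridges and odd paths are unbalanced, so Theorem~\ref{thm:main} covers $e\ge1$. The value $f(P_3^{\square k})=2$ is the theorem of Zeng and Hou quoted above.

Suppose that $e=0$ and that some factor $P_n$ has $n\ge5$. Let $N=|V(G)|$. Since $P_r\square P_s$ has a Hamiltonian path, induction shows that the bipartite graph $G$ has one too. Hence $\alpha(G)=(N+1)/2$. Switching the second, third, and fourth vertices in a proper coloring of $P_n$ gives a coloring of degree $1$ and imbalance $3$. Lemma~\ref{lem:copy} preserves both numbers as the other factors are added. The larger class then has $(N+3)/2=\alpha(G)+1$ vertices, so $f(G)\le1$. The bound $f(G)\ge1$ holds by the definition of $\alpha(G)$.
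\end{proof}

\section{The \texorpdfstring{$t$}{t}-sensitivity of products of trees}\label{sec:excess}

For larger $t$ we keep track of a number instead of a parity. In a connected bipartite graph with classes $Y$ and $Z$, let
$$
 w(S)=\bigl||S\cap Y|-|S\cap Z|\bigr|.
$$
In a Cartesian product we have $w(S\times S')=w(S)w(S')$. If $|Y|=|Z|$, then complementation preserves $w$, and switching a proper coloring on $S$ gives imbalance $2w(S)$.

The tuples of leaves and the code below come from~\cite[Section~5]{HoWX2026}; for an earlier use of Hamming codes in this setting, see~\cite{GSTW2016}. The wider range results from placing the code in every full group rather than in one, and it could also be derived from~\cite[Lemma~5.4]{HoWX2026}.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Divide the trees into $\lfloor k/D\rfloor$ full groups of size $D$ and at most one smaller group. Let $X_1,\ldots,X_q$ be the products of the groups, so that $q\le D$. Suppose that $C_j$ is a $(D,1)$-set of $X_j$ for each $j$. Lemma~\ref{lem:box}, applied to the complements of the $C_j$, gives a $(D,D)$-set $S$ of $G$ with $w(S)=\prod_jw(C_j)$. Switching a proper coloring on $S$ yields a class of $|V(G)|/2+w(S)$ vertices that induces maximum degree at most $D$. Passing to subsets and using Lemma~\ref{lem:lower}, we get
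\begin{equation}\label{eq:range}
 f_t(G)=D\quad\text{for }1\le t\le\prod_{j=1}^qw(C_j).
\end{equation}

If $T_i$ has $2n$ vertices, then each bipartition class has $n$ vertices and degree sum $2n-1$, so it contains a leaf. Label one leaf in one class $0$ and one leaf in the other class $1$. Binary words now name vertices of $X_j$ of degree at most $D$. The \emph{even} words, those with an even number of ones, all lie in one class. Therefore a set $C_j$ of even words at pairwise distance at least three in $X_j$ is a $(D,1)$-set with $w(C_j)=|C_j|$. We take $C_j=\{0\cdots0\}$ except as specified below.

For $(i)$, let $m=\lceil\log_2D\rceil$ and let $M$ be an $m\times D$ matrix over $\mathbb F_2$ with distinct columns. In each full group, let $C_j$ consist of the even words in the kernel of $M$. This subspace has dimension at least $D-m-1$ and contains no word with exactly two ones. Its distinct members therefore differ in at least four coordinates, and \eqref{eq:range} applies.

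For $(ii)$, we have $D\ge2$, and we may assume that $T_1\ne K_2$ and that the first group begins with $T_1,T_2$. The two labeled leaves of $T_1$ are nonadjacent and lie in opposite classes, so their distance is at least three. Now apply \eqref{eq:range} with $C_1$ consisting of the zero word and the word with ones in exactly the first two positions.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The bridge enters the proof of Theorem~\ref{thm:main} only as a source of an odd $(1,1)$-set. The same proof therefore covers all bipartite factors $G_i$ that have a perfect matching and a matching cut with odd sides. For example, three consecutive vertices form an odd $(1,1)$-set in any even cycle of length at least six. For connected factors and $\ell=0$, this extension also follows from~\cite[Theorem~5.1]{HoWX2026}.

Some condition beyond a perfect matching is necessary, since the $4$-cycle has sensitivity $2$. Hong, Wu, and Xia ask which connected bipartite graphs $B$ with perfect matchings satisfy $f(B^{\square k})=\lceil\sqrt k\rceil$ for all $k$, and whether $f_2(Q_9)$ is $3$ or $4$. The argument given here does not decide either question.

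\end{document}
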